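# The direct problem in parameterized Galois theory of linear differential and difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the parameterized Picard–Vessiot group of a linear differential system with rational coefficients, of any size and with any number of parameters. We also give an algorithm that computes the Hardouin–Singer group of any system $Y(x+1)=A(x)Y(x)$ over $\overline{\mathbb Q}(x)$. Both algorithms return generators for all differential-algebraic relations among the solutions. They rest on explicit bounds, polynomial in the degree $d$ of the system, for the order of these generators. For $n\times n$ differential systems with one parameter, the worst-case order is $\Theta_n(d^{n-1})$.

## 1. Introduction

Let $k$ be a differentially closed field of characteristic zero with commuting derivations $\Pi=\{\partial_1,\dots,\partial_m\}$, $m\ge1$. Extend them to $k(x)$ by $\partial_ix=0$. We consider the systems

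$$dY/dx=AY,\qquad A\in M_n(k(x)),\tag{D}$$

$$\sigma Y=AY,\qquad A\in \mathrm{GL}_n(k(x)),\quad \sigma(x)=x+1,\quad \sigma|_k=\mathrm{id}.\tag{S}$$

We assume $n\ge2$, adding a trivial equation if necessary.

Each system has a parameterized Picard–Vessiot ring $\mathcal R=k(x)\{Z,1/\det Z\}$, generated by a fundamental matrix $Z$ and its $\Pi$-derivatives. Its Galois group $G$ is a Kolchin-closed subgroup of $\mathrm{GL}_n(k)$ (Cassidy–Singer [CS], Hardouin–Singer [HS]). The *direct problem* is to compute $G$ from $A$.

### Previous results

For (D), algorithms were known in these cases:

- $n=2$ (Dreyfus [D], Arreche [A1]);
- $G$ has differential type zero, which holds when $G/R_u(G)$ is constant (Minchenko–Ovchinnikov–Singer [MOS1]);
- $G$ is reductive [MOS2];
- the operator is a product of two completely reducible operators, where the unipotent radical is computed (Hardouin–Minchenko–Ovchinnikov [HMO]);
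- $n=3$ and $m=1$ (Minchenko–Ovchinnikov [MO]).

For (S) with the derivation $d/dx$, Arreche [A2] solved the case $n=2$. Adamczewski, Dreyfus and Hardouin [ADH] proved a general hypertranscendence theorem for individual solutions, but it does not determine $G$.

The unparameterized problems were solved by Hrushovski [H] (see also [F1]) and by Feng [F2]. Their algorithms give the equations of $G$ up to any prescribed order. What has been missing in general is a way to know when to stop. To my knowledge, both parameterized problems were open.

### New results

Let $\operatorname{ord}G$ be the least $s$ such that $G$ is defined by differential equations of order at most $s$.

**Theorem A.** In case (D), suppose that $A\,dx\neq0$ has at most $d$ poles on $\mathbb P^1$, counted with multiplicity. Then
$$\operatorname{ord}G\le (n^{36m}d)^{(n-1)2^{m-1}}.$$
For every $d\ge n$ there is such a system with
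$$\operatorname{ord}G\ge\lfloor (d-1)/(n-1)\rfloor^{\,n-1}.$$

Irregular singularities and singularities depending on the parameters are allowed. For $m=1$ the two exponents of $d$ agree.

**Theorem B.** In case (S), let $0\ne\theta\in k[x]$ be such that $\theta$, $\theta A$ and $\theta A^{-1}$ are polynomial of degree at most $d$, where $d\geq1$. Then
$$\operatorname{ord}G\le (nd)^{26mn2^m}.$$

**Theorem C.** There are algorithms that compute $G$, together with finitely many generators of the differential ideal of all $\Pi$-algebraic relations among the entries of a fundamental matrix, for the following inputs:

1. any system (D) over $k_0(x)$, where $k_0\subset k$ is the algebraic closure of an explicitly given finitely generated field stable under $\Pi$, such as $\mathbb Q(t_1,\dots,t_m)$;
2. any system $Y(x+1)=A(x)Y(x)$ with $A\in\mathrm{GL}_n(\overline{\mathbb Q}(x))$, with respect to the derivation $d/dx$.

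In particular, it is decidable whether given differential polynomials in these entries are $\Pi$-algebraically dependent over $k(x)$.

We make no claim of practical efficiency.

### Method

The starting point is Singer's work [S] on the *inverse* problem. Following Manin, he uses residues and the finite dimension of de Rham cohomology to restrict the abelian quotients of $G$. He studies finite generation in the Kolchin topology by reducing modulo the commutator subgroup of the unipotent radical.

We apply these two ideas to all jet groups of $G$ at once. They show that the Lie algebra of $G$ has boundedly many topological generators (§5). For difference equations, boundedly many families of residues must be added (§6). The other ingredient is a structure theorem that converts a bound on generators into a bound on the order of the defining equations (§§3–4).

## 2. Jets and linear equations

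Put $O_s=k[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon)^{s+1}$. The jet map
$$\tau_s(a)=\sum_{|\alpha|\le s}\partial^\alpha(a)\,\varepsilon^\alpha/\alpha!$$
is a ring homomorphism $k\to O_s$. We apply it entrywise, and use the same notation over other $\Pi$-rings.

Let $D=k[\Pi]$ be the ring of linear differential operators. For $X\subset k^N$, let $\operatorname{Ann}X\subset D^N$ be the left module of linear equations satisfied by $X$. Let $\overline X$ be the solution set of these equations. We call $X$ *closed* if $X=\overline X$. We write $\operatorname{ord}X$ for the least $s$ such that $\operatorname{Ann}X$ is generated in order at most $s$. These notions do not depend on the choice of a $k$-basis.

By the differential Nullstellensatz, every submodule of $D^N$ is the annihilator of its solution set. We also use three standard facts.

**(L1)** The closed sets are the Kolchin-closed subgroups of $k^N$. Their images under linear differential operators are closed [C, Propositions 7 and 11]. Hence such operators commute with closure, and finite sums of closed sets are closed.

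**(L2)** If $\beta$ is $k$-bilinear, then $\beta(\overline X,\overline Y)\subset\overline{\beta(X,Y)}$.

**(L3)** We have $v\in\overline X$ if and only if $\tau_sv\in\operatorname{span}_k\tau_sX$ for all $s$. Indeed, the operators of order at most $s$ form the dual of $O_s^N$.

For a Kolchin-closed group $G\subset\mathrm{GL}_n(k)$, let $G_s$ be the Zariski closure of $\tau_sG$ in the $k$-group $\mathrm{GL}_n(O_s)$. The maps $G_{s+1}\to G_s$ are surjective with unipotent, hence connected, kernels. Moreover, $\operatorname{ord}G\le s$ means exactly that $G=\tau_s^{-1}(G_s)$. Put
$$L_s=\operatorname{Lie}G_s,\qquad \mathfrak g=\{v\in\mathfrak{gl}_n(k):\tau_sv\in L_s\text{ for all }s\}.$$
Then $\mathfrak g$ is a closed Lie algebra over $\mathbb Q$.

**Lemma 2.1.** We have $L_s=\operatorname{span}_k\tau_s\mathfrak g$ for all $s$, and $\operatorname{ord}G\le\operatorname{ord}\mathfrak g$.

*Proof.* The differentials at $1$ of the equations of $G$ form a $D$-module $\mathcal N=\bigcup_sL_s^\perp$. Its solution set is $\mathfrak g$, so $\mathcal N=\operatorname{Ann}\mathfrak g$. The maps $L_{s+1}\to L_s$ are surjective, so the part of $\mathcal N$ of order at most $s$ is $L_s^\perp$. This proves the first assertion.

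Let $s=\operatorname{ord}\mathfrak g$ and $G'=\tau_s^{-1}(G_s)\supset G$. The module $\mathcal N'$ attached to $G'$ contains $L_s^\perp$, hence contains $\mathcal N$. So $G_t\subset G'_t$ have the same Lie algebra for every $t$. Both groups map onto $G_0$ with connected kernel. Thus $G_t=G'_t$ for all $t$, and $G=G'$. ∎

When $G$ is the Galois group of (D) or (S), the ring
$$\mathcal R_s=k(x)[\partial^\alpha Z\ (|\alpha|\le s),\,1/\det Z]$$
is an ordinary Picard–Vessiot ring for the *prolonged system* with matrix $\tau_sA$. Its Galois group is $G_s$. This is [HS, Proposition 6.21] applied to the prolonged system. In particular, $\operatorname{Spec}\mathcal R_s$ is a $G_s$-torsor over $k(x)$.

## 3. Families and their equations

For $\lambda\in k^h$, let $\mathcal T_\lambda$ be the space of derivations in $\operatorname{span}_k\Pi$ that kill every $\lambda_i$. Let $F_\lambda\subset k$ be the field of elements killed by $\mathcal T_\lambda$. The *gradient* of $a\in k$ is $(\partial_1a,\dots,\partial_ma)$.

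**Lemma 3.1.**

1. $\operatorname{Ann}\mathbb Q[\lambda]=D\mathcal T_\lambda$, and so $\overline{\mathbb Q[\lambda]}=F_\lambda$.
2. Every closed unital subring $F\subset k$ equals $F_\lambda$ for some $\lambda\in F^m$. In particular, it is a field.
3. The projectors onto the generalized eigenspaces of $a\in M_N(k)$ lie in $\overline{\mathbb Q[a]}$.

*Proof.* (1) Reorder $\lambda$ so that the gradients of $\lambda'=(\lambda_1,\dots,\lambda_\rho)$ form a basis of the span of the gradients of all $\lambda_i$. Choose $\delta_1,\dots,\delta_\rho\in\operatorname{span}_k\Pi$ such that $(\delta_i\lambda_j)_{i,j\le\rho}$ is the identity matrix. Together with a basis of $\mathcal T_\lambda$, they form a basis of $\operatorname{span}_k\Pi$.

Every operator is therefore congruent modulo $D\mathcal T_\lambda$ to some $\sum_{\alpha\in\mathbb N^\rho}c_\alpha\delta^\alpha$. If $\alpha$ is minimal with $c_\alpha\ne0$, this operator sends $(\lambda')^\alpha$ to $\alpha!\,c_\alpha\neq0$.

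(2) Choose $\lambda\in F^m$ whose gradients span those of all elements of $F$. Then $\mathbb Q[\lambda]\subset F\subset F_\lambda$. Apply (1).

(3) The surjection $k[\tau_sa]\to k[a]$ has nilpotent kernel. So a projector $p\in k[a]$ lifts to an idempotent $\tilde p\in k[\tau_sa]$. The idempotents $\tilde p$ and $\tau_sp$ commute and have nilpotent difference, so they are equal. Apply (L3). ∎

**Definition.** A *family of type $(h,r)$* in $k^N$ is the image of a map
$$\mathbb Q[y_1,\dots,y_h]\to k^N,\qquad f\mapsto\sum_{|\alpha|\le r}(\partial_y^\alpha f)(\lambda)\,c_\alpha ,$$
where $\lambda\in k^h$ and $c_\alpha\in k^N$ are fixed.

A family of type $(h,r)$ also has every larger type. If $X,X'$ are families of types $(h,r),(h',r')$ and $\beta$ is $k$-bilinear, then the $\mathbb Q$-span of $\beta(X,X')$ is a family of type $(h+h',r+r')$.

The next lemma uses Hermann's classical method. For its adaptation to differential operators, see Grigoriev [G]. We include a proof in order to have explicit constants.

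**Lemma 3.2.** Let $M$ be a matrix over $D$ with at most $q$ columns and entries of order at most $r$, where $q,r\geq1$. Then $\{u:uM=0\}$ is generated in order at most $(6mqr)^{2^{m-1}}$.

*Proof.* We work over any field with $m$ commuting derivations. Let $H(m,q,r)$ be the optimal bound, so that $H(0,q,r)=0$. Put $t=2mqr$. Since $(1+r/t)^m\le1+1/q$, we have
$$(q+1)\binom{t+m}{m}>q\binom{t+r+m}{m}.$$
Hence any $q+1$ vectors in $D^q$ of order at most $r$ satisfy a nontrivial left relation of order at most $t$. The same holds for right relations.

Work over the skew field of fractions of $D$. Discarding dependent columns and permuting rows, we may assume that the first $q$ rows form an invertible square matrix $M'$. Let $M''$ consist of the other rows. The counting argument gives:

- for each $j>q$, a kernel element of order at most $t$, supported on $\{1,\dots,q,j\}$, with $j$th entry $b_j\ne0$;
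- for each $i\le q$, a column $w_i$ of order at most $t$ such that the only nonzero entry of $M'w_i$ is its $i$th entry $c_i$.

After a $\mathbb Q$-linear change of the derivations, the $\partial_m$-degree of each $b_j$ equals its order. We can then divide by the $b_j$. Modulo the kernel elements just found, any kernel element $u=(u',u'')$ thus satisfies $\deg_{\partial_m}u''<t$. The identity $u_ic_i=-u''M''w_i$ then gives $\deg_{\partial_m}u<2t+r$.

Write $u=\sum_{l<2t+r}u^{(l)}\partial_m^l$. The equation $uM=0$ becomes a system for the $u^{(l)}$ over $k[\partial_1,\dots,\partial_{m-1}]$. It has order at most $r$ and at most $q(2t+2r)\le6mq^2r$ columns. Therefore
$$H(m,q,r)\le5mqr+H(m-1,6mq^2r,r).$$
This settles $m=1$. For $m\ge2$, put $B=6mqr$. By induction the right side is at most $B+(B^2-B)^{2^{m-2}}\le B^{2^{m-1}}$. ∎

**Proposition 3.3.** If $X$ is a sum of $p$ families of type $(h,r)$, with $r\geq1$, then
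$$\operatorname{ord}X\le\big(6mrp(r+1)^h\big)^{2^{m-1}}.$$

*Proof.* Consider one family. Choose $\lambda'$ and $\delta_i$ as in Lemma 3.1, and split $y=(y',y'')$ accordingly. For $|\gamma|\le r$, put $f_\gamma=(\partial_{y''}^\gamma f)(\lambda)$. For $g\in\mathbb Q[y]$ and $i\le\rho$, the chain rule gives
$$(\partial_{y_i}g)(\lambda)=\delta_i(g(\lambda))-\sum_{j>\rho}\delta_i(\lambda_j)(\partial_{y_j}g)(\lambda).$$
Iterating, we can write the map defining the family as $f\mapsto\sum_\gamma\varphi_\gamma(f_\gamma)$. Here the $\varphi_\gamma:k\to k^N$ are fixed differential operators of order at most $r$.

We claim that the tuples $(f_\gamma)_\gamma$ are dense in $\prod_\gamma F_\lambda$. Fix $s$. Since $F_\lambda=F_{\lambda'}$, Lemma 3.1 gives $\operatorname{span}_k\tau_sF_\lambda=k[\tau_s\lambda']$. In particular, $\tau_s\lambda''=g(\tau_s\lambda')$ for a tuple $g$ of polynomials over $k$.

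The $k$-span of the jets of our tuples consists of all tuples $((\partial^\gamma_{y''}f)(\tau_s\lambda))_\gamma$ with $f\in k[y]$. Given any $u_\gamma\in k[y']$, the polynomial
$$f=\sum_\gamma u_\gamma(y')\,(y''-g(y'))^\gamma/\gamma!$$
produces the tuple $(u_\gamma(\tau_s\lambda'))_\gamma$. The claim follows from (L3).

By (L1), we now have $\overline X=\sum_{j=1}^q\varphi_j(F_{\lambda^{(j)}})$, with $q\le p(r+1)^h$ and each $\varphi_j$ of order at most $r$. A row $u\in D^N$ annihilates this set if and only if $u\varphi_j\in D\mathcal T_{\lambda^{(j)}}$ for every $j$. Thus $\operatorname{Ann}X$ is a coordinate projection of the left kernel of a matrix with $q$ columns and order at most $r$. Apply Lemma 3.2. ∎

## 4. From generators to equations

For sets of matrices, $XY$ denotes the $\mathbb Q$-span of the products. The next proposition plays a role similar to that of Shirshov's height theorem.

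**Proposition 4.1.** Let $X\subset M_N(k)$ be a $\mathbb Q$-subspace, and let $R$ be the closure of the unital ring it generates. Let $J$ be the radical of the $k$-algebra $kR$, and suppose $J^\ell=0$. Then there is a sum $P$ of at most $N^2$ families of type $(m,\ell-1)$ such that
$$R=\overline{P\big((P^2+X)P\big)^{\ell-1}}.$$

*Proof.* By (L2), $R$ is a ring. Let $\pi:kR\to kR/J\cong\prod_iM_{n_i}(k)$ be the quotient map, and view the target as an algebra of block diagonal matrices.

Since $R$ is Zariski dense in $kR$, there is $a\in R$ such that $\pi(a)$ has distinct eigenvalues. The spectral projectors $p_i$ of $a$ lie in $R$ by Lemma 3.1(3). There are at most $N$ of them, they sum to $1$, and each $\pi(p_i)$ has rank one.

We have $\pi(p_iRp_i)=F_i\pi(p_i)$ for a closed subring $F_i\subset k$. By Lemma 3.1(2), $F_i$ is a field and is the closure of some $\mathbb Q[\lambda_{i1},\dots,\lambda_{im}]$. Choose $b_{il}\in p_iRp_i$ with $\pi(b_{il})=\lambda_{il}\pi(p_i)$.

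Whenever $\pi(p_iRp_j)\ne0$, choose $u_{ij}\in p_iRp_j$ with nonzero image, taking $u_{ii}=p_i$. This happens exactly when $\pi(p_i)$ and $\pi(p_j)$ lie in the same block. So $u_{ji}$ is also defined, and $\pi(u_{ij}u_{ji})\in F_i^\times\pi(p_i)$. Multiplication by $u_{ji}$ now shows that $\pi(p_iRp_j)=F_i\pi(u_{ij})$. Put
$$P=\sum_{i,j}p_i\,\mathbb Q[b_{i1}]\cdots\mathbb Q[b_{im}]\,u_{ij}.$$

We have $b_{il}-\lambda_{il}p_i\in J$. Taylor expansion at $(\lambda_{i1},\dots,\lambda_{im})$ therefore shows that each summand is a family of type $(m,\ell-1)$. Also $1\in P\subset R$, and $\pi(\overline P)=\pi(R)$ by (L1).

Let $S=\overline{P^2+X}$ and $S_0=S\cap J$. Since $\overline P\subset S\subset R$, we have $S=\overline P+S_0$. Put $T_j=\overline P(S_0\overline P)^j$. Then $T_j=0$ for $j\ge\ell$. The inclusion $\overline P\,\overline P\subset\overline P+S_0$ gives
$$T_iT_j\subset T_{i+j}+T_{i+j+1}.$$
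So $\sum_{j<\ell}T_j$ is a unital subring of $R$ containing $X$, and it is dense in $R$. It is contained in $\overline P(S\overline P)^{\ell-1}$. The result follows from (L2). ∎

A closed Lie algebra is *topologically generated* by a set if it is the closure of the Lie $\mathbb Q$-algebra generated by that set.

**Theorem 4.2.** Let $\mathfrak g\subset\mathfrak{gl}_n(k)$ be a closed Lie algebra, and let $e\ge1$.

1. If $\mathfrak g$ is topologically generated by $e$ families of type $(2,\rho)$, then it is the closure of a sum of at most $(2n^{12}e)^n$ families of type $(5mn,\,3n^2+n\rho)$.
2. If $\mathfrak g$ is topologically generated by $e$ elements, then $\operatorname{ord}\mathfrak g\le(n^{32m}e)^{(n-1)2^{m-1}}$.

*Proof.* Let $X$ be the $\mathbb Q$-span of the generators, and put $E=2n^{12}e$. Choose a composition series $0=V_0\subset\dots\subset V_\nu=k^n$ for the Lie algebra $k\mathfrak g$. Put
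$$\mathfrak n_j=\{v:vV_i\subset V_{i-j}\text{ for all }i\}.$$
Thus $\mathfrak g\subset\mathfrak n_0$ and $\mathfrak n_\nu=0$.

For $j<\nu$, let $R_j\subset\operatorname{End}_k\mathfrak n_j$ be the closure of the unital ring generated by $\operatorname{ad}X$. By Chevalley's theorem, tensor products of finite-dimensional semisimple Lie algebra modules are semisimple in characteristic zero. So each $\mathfrak n_i/\mathfrak n_{i+1}$ is semisimple. Hence Proposition 4.1 applies to $R_j$ with $N\le n^2$ and $\ell=\nu-j$.

Expand the formula of that proposition. It exhibits $R_j$ as the closure of a sum of at most
$$n^4\big((n^8+e)n^4\big)^{\ell-1}\le n^4E^{\ell-1}\tag{1}$$
products. Each product has at most $3\ell-2$ factors of type $(m,\ell-1)$ and at most $\ell-1$ factors coming from the generators. Since $\mathfrak g=\overline{R_0X}$, part 1 follows.

For part 2, let $x_1,\dots,x_e$ be the generators. Each $\mathbb Qx_i$ is a family of type $(0,0)$. We claim that $\mathfrak g$ is the closure of a sum of at most $E^{n-1}$ families of type $(3m(n-1),\,n^4-1)$.

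If $\nu\le n-1$, the claim follows from (1) and $\mathfrak g=\sum_iR_0x_i$.

Suppose $\nu=n$, so that the $x_i$ are upper triangular. For $v\in\mathfrak g$, let $\langle v\rangle$ be the smallest closed $\operatorname{ad}X$-stable set containing $v$. It equals $R_jv$ when $v\in\mathfrak n_j$. With $c_{ij}=[x_i,x_j]\in\mathfrak n_1$, we have
$$\mathfrak g=\overline X+\sum_{i,j}\langle c_{ij}\rangle.$$

The $x_i$ act diagonally on $\mathfrak n_1/\mathfrak n_2$, with fewer than $n$ weights $\alpha=(\alpha_1,\dots,\alpha_e)$. Let $v^\alpha$ denote the weight-$\alpha$ part of the first superdiagonal of $v$. Then
$$c_{ij}^\alpha=\alpha_ix_j^\alpha-\alpha_jx_i^\alpha.$$
This vanishes for $\alpha=0$. For $\alpha\ne0$, choose $o=o(\alpha)$ with $\alpha_o\ne0$. Then
$$c_{ij}^\alpha=(\alpha_i/\alpha_o)\,c_{oj}^\alpha-(\alpha_j/\alpha_o)\,c_{oi}^\alpha.\tag{2}$$

The image of $R_1$ in $\operatorname{End}(\mathfrak n_1/\mathfrak n_2)$ contains each weight projector $p_\alpha$. To see this, apply Lemma 3.1(3) to a general rational combination of the $\operatorname{ad}x_i$. By Lemma 3.1(2), the image also contains $(\alpha_i/\alpha_o)p_\alpha$.

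Put $\mathfrak a=\sum_{\alpha\ne0}\sum_j\langle c_{o(\alpha)j}\rangle$. By (2), each $c_{ij}$ is congruent modulo $\mathfrak a$ to some $c'_{ij}\in\mathfrak g\cap\mathfrak n_2$. Therefore
$$\mathfrak g=\overline X+\mathfrak a+\sum_{i,j}\langle c'_{ij}\rangle.$$
By (1), the number of families needed is at most
$$e+ne\cdot n^4E^{n-2}+e^2\cdot n^4E^{n-3}\le E^{n-1},$$
where the last term is absent if $n=2$. Only values $\ell\le n-1$ were used, so the families have the claimed type.

Finally, apply Proposition 3.3. Since $E\le n^{13}e$ and $6m\le n^{3m}$, the quantity inside its parentheses is at most
$$n^{3m+4}(n^{13}e)^{n-1}n^{12m(n-1)}\le(n^{32m}e)^{n-1}.\qquad∎$$

## 5. Differential equations

### Counting generators

Let $G\subset\mathrm{GL}_n(k)$ be Kolchin closed. Let $U_s$ be the unipotent radical of $G_s$, and put $\mathfrak u_s=\operatorname{Lie}U_s$. Since $U_s$ contains the kernel of $G_s\to G_0$, we have $\dim L_s/\mathfrak u_s\le n^2$.

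The next lemma combines the usual cohomological count of generators of a unipotent radical with the argument of Kovacic used in [S].

**Lemma 5.1.**

1. The $G_s$-module $\mathfrak u_s/[\mathfrak u_s,\mathfrak u_s]$ is semisimple. Its simple constituents are composition factors of $\mathfrak{gl}_n(k)$. Hence the dimensions of its distinct constituents sum to at most $n^2$.
2. Let $W$ be such a constituent. To each $\phi\in\operatorname{Hom}_{G_s}(\mathfrak u_s/[\mathfrak u_s,\mathfrak u_s],W)$ one can attach, linearly, an algebraic cocycle $c_\phi:G_s\to W$ whose differential restricts to $\phi$ on $\mathfrak u_s$. The map $\phi\mapsto[c_\phi]\in H^1(G_s,W)$ is injective.
3. Let $\mathfrak h\subset\mathfrak g$ be a Lie $\mathbb Q$-subalgebra, and put $\mathfrak h_s=\operatorname{span}_k\tau_s\mathfrak h$. Suppose that $\dim L_s/(\mathfrak h_s+[\mathfrak u_s,\mathfrak u_s])\le e$ for all $s$. Then $\mathfrak g$ is topologically generated by $\mathfrak h$ and $e$ further elements.

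*Proof.* (1) The action factors through the reductive group $G_s/U_s$. The $\varepsilon$-adic graded pieces of $\mathfrak{gl}_n(O_s)$ are sums of copies of $\mathfrak{gl}_n(k)$.

(2) Choose a Levi decomposition $G_s=U_s\rtimes H$, and put $c_\phi(uh)=\phi(\log u)$. Coboundaries vanish on $U_s$, because $U_s$ acts trivially on $W$.

(3) The quotients form a surjective system of vector spaces of bounded dimension, so the system stabilizes. By Lemma 2.1, there are $e$ elements of $\mathfrak g$ whose jets span these quotients for all large $s$.

For such $s$, let $L'\subset L_s$ be the Lie $k$-algebra generated by these jets and $\mathfrak h_s$. Then $L'+[\mathfrak u_s,\mathfrak u_s]=L_s$, and so
$$(L'\cap\mathfrak u_s)+[\mathfrak u_s,\mathfrak u_s]=\mathfrak u_s.$$
Since $\mathfrak u_s$ is nilpotent, this forces $L'\supset\mathfrak u_s$. Hence $L'=L_s$. Apply (L3). ∎

The level at which the quotients stabilize need not be known. Only the number of generators enters Theorem 4.2.

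### The upper bound in Theorem A

Let $\Delta$ be the polar divisor of $A\,dx$. We may assume $\deg\Delta=d$. Let $\Sigma$ be its reduced support, and let $\mathcal C=\mathbb P^1\setminus\Sigma$, an affine curve.

Applying $\partial_i$ may increase pole orders, but it creates no new poles. Thus every prolonged system defines a connection $\mathcal M_s$ on the *same* curve $\mathcal C$.

The tensor category of connections on $\mathcal C$ generated by $\mathcal M_s$ is equivalent to the category of representations of its Picard–Vessiot group $G_s$ [K]. A constituent $W$ as in Lemma 5.1 corresponds to a nonzero subquotient $\mathcal W$ of $\mathcal E=\operatorname{End}\mathcal M_0$. An extension of representations splits if the corresponding extension of connections does. Hence
$$H^1(G_s,W)=\operatorname{Ext}^1_{G_s}(k,W)\hookrightarrow H^1_{\rm dR}(\mathcal C,\mathcal W).\tag{3}$$

Write $h^i=\dim H^i_{\rm dR}$ and $N=n^2$. The space $H^1_{\rm dR}(\mathcal C,\mathcal E)$ is the direct limit, over $l$, of the cokernels of
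$$\nabla:H^0(\mathbb P^1,\mathcal O(l\Sigma))^N\to H^0(\mathbb P^1,\Omega^1(l\Sigma+\Delta))^N.$$
The source has dimension $N(l|\Sigma|+1)$, and the target has dimension $N(l|\Sigma|+d-1)$. The kernel has dimension at most $N$. So $h^1(\mathcal E)\le N(d-1)$.

Write $\mathcal W$ as a quotient of a nonzero subconnection $\mathcal E'\subset\mathcal E$. Since $H^2_{\rm dR}$ vanishes on an affine curve,
$$h^1(\mathcal W)\le h^1(\mathcal E')\le h^1(\mathcal E)+h^0(\mathcal E/\mathcal E')\le Nd-1.$$
By (3) and Lemma 5.1(1)–(2), for every $s$ we obtain
$$\dim L_s/[\mathfrak u_s,\mathfrak u_s]\le N+N(Nd-1)=n^4d.$$
Lemma 5.1(3), with $\mathfrak h=0$, shows that $\mathfrak g$ is topologically generated by $n^4d$ elements. Theorem 4.2(2) and Lemma 2.1 give the upper bound. ∎

### The lower bound in Theorem A

Put $b=\lfloor(d-1)/(n-1)\rfloor$ and $B=b^{n-1}$. Choose $t\in k$ with $\partial_1t=1$ and $\partial_it=0$ for $i>1$. For distinct $a_{ij}\in\mathbb Q$, let
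$$A=\sum_{i=1}^{n-1}\sum_{j=0}^{b-1}\frac{t^{\,jb^{i-1}}}{x-a_{ij}}\,E_{i,i+1}.$$
The form $A\,dx$ has at most $(n-1)b+1\le d$ poles, all simple.

Normalize $Z$ by $Z(x_0)=1$ at a regular point $x_0\in\mathbb Q$. Its entries above the diagonal are $\mathbb Q[t]$-combinations of iterated integrals of the forms $dx/(x-a_{ij})$. The words that occur have strictly increasing index $i$, so they are Lyndon words.

Iterated integrals of distinct words are linearly independent over the rational functions [DDMS], and Lyndon words freely generate the shuffle algebra [R]. So the integrals occurring in $Z$ are algebraically independent over $k(x)$.

We have $Z_{1n}=\sum_{l<B}t^lH_l$, where the $H_l$ are the integrals of length $n-1$. For $c\in\mathbb Q$, replace one $H_l$ by $H_l+c$ and fix all the other integrals. This substitution commutes with every derivation and sends $Z$ to $Z(1+ct^lE_{1n})$. Thus $1+ct^lE_{1n}\in G$ for $l<B$. On the other hand, $\partial_1^BZ_{1n}=0$, so $1+t^BE_{1n}\notin G$.

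If $s<B$, then $\tau_s(t^B)$ lies in the $k$-span of the $\tau_s(t^l)$ with $l<B$. Hence $\tau_s(1+t^BE_{1n})\in G_s$. Therefore $\operatorname{ord}G\ge B$. ∎

## 6. Difference equations

In case (S), $\mathfrak g$ need not be topologically finitely generated. For the Gamma function, for example, it is all of $k$. We first account for residues, as in the Manin–Singer argument, and then bound the remaining cohomology. The residues come from comparing left and right solutions, in the manner of Birkhoff.

We use the following facts from ordinary difference Galois theory [PS].

- The group $G_0/G_0^\circ$ is cyclic.
- Picard–Vessiot rings and groups are compatible with extension of the algebraically closed field of constants.
- For a representation $V$ of $G_s$, the difference module $\mathcal V=(\mathcal R_s\otimes_k V)^{G_s}$ satisfies $\mathcal R_s\otimes_{k(x)}\mathcal V=\mathcal R_s\otimes_kV$.

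### Step 1: local solutions

A *point at $b\in k$* is a $k(x)$-algebra homomorphism $\eta:\mathcal R_s\to k((x-b))$. It is *regular* if it maps
$$S_s=k[x][\partial^\alpha Z\ (|\alpha|\le s),\,1/\det Z]$$
into $k[[x-b]]$. The shift $\eta^{[j]}=\sigma^{-j}\eta\sigma^j$ is a point at $b+j$. If $\theta(b)\ne0$, then $\eta$ is regular if and only if $\eta^{[1]}$ is.

Suppose that $\theta$ has no zero in $b+\mathbb N$, or no zero in $b-\mathbb N$. Then regular points at $b$ exist, and each extends to a regular point of $\mathcal R_{s+1}$. Indeed, by the torsor property, the maps
$$\operatorname{Spec}S_{s+1}\to\operatorname{Spec}S_s\to\mathbb A^1$$
are smooth and surjective outside finitely many points of $\mathbb A^1$. Hensel's lemma proves the assertion at a distant integer translate of $b$ on the appropriate side, and we shift back. We thus obtain a regular point $\eta$ of $\mathcal R=\bigcup\mathcal R_s$.

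After enlarging $k$, we may assume that $\eta$ commutes with $\Pi$. To see this, give $k[[\varepsilon]]$ the derivations $\partial/\partial\varepsilon_i$, and embed $k$ in it by the full Taylor map $\tau$. The formula
$$f\mapsto\sum_\alpha\eta(\partial^\alpha f)\,\varepsilon^\alpha/\alpha!$$
defines a $\Pi$-homomorphism
$$\textstyle\bigcup_s S_s\to k[[x-b,\varepsilon]]=k[[\varepsilon]][[x-\tau b]].$$
Now replace $k$ by a differentially closed field containing $k[[\varepsilon]]$. This works simultaneously for all the chosen points. The groups $G_s$ only undergo base change, so $\operatorname{ord}G$ is unaffected.

Let $\Sigma$ contain one representative of each $\mathbb Z$-orbit that meets the zeros of $\theta$. Then $|\Sigma|\le d$. By the above, for each $a\in\Sigma$ we have $\Pi$-homomorphisms
$$\eta^\pm:\mathcal R\to k((z)),\qquad z=x-a,$$
such that $(\eta^+)^{[j]}$ and $(\eta^-)^{[-j]}$ are regular for all large $j$. On $k((z))$, the derivation $\partial_i$ is the coefficientwise derivation minus $\partial_i(a)\,d/dz$. It therefore commutes with $d/dz$ and with the residue.

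### Step 2: residues

Fix $a\in\Sigma$ and put
$$\gamma=\eta^-(Z)^{-1}\eta^+(Z),\qquad\omega=\gamma^{-1}\,d\gamma/dz.$$
For large $j$,
$$\gamma^{-1}=\eta^+(\sigma^jZ)^{-1}\,A(x+j-1)\cdots A(x-j)\,\eta^-(\sigma^{-j}Z),$$
and the two outer factors lie in $\mathrm{GL}_n(k[[z]])$. So $\gamma^{\pm1}$ have poles of order at most $d$, and $\omega$ has a pole of order at most $2d+1$.

The torsor property gives $\tau_s\gamma\in G_s(k((z)))$, and hence $\tau_s\omega\in L_s((z))$. For $f\in\mathbb Q[x]$,
$$\tau_s\operatorname{Res}(f\omega)=\operatorname{Res}(f\,\tau_s\omega).$$
It follows that
$$X_a=\{\operatorname{Res}(f\omega):f\in\mathbb Q[x]\}$$
is a family of type $(1,2d)$ contained in $\mathfrak g$. Moreover, $\operatorname{span}_k\tau_sX_a$ contains every polar coefficient of $\tau_s\omega$.

### Step 3: the remaining cohomology

**Lemma 6.1.** Let $W$ be a composition factor of the $G_s$-module $\mathfrak{gl}_n(k)$. Consider the cocycles $c:G_s\to W$ whose differential $c_*$ kills $\tau_sX_a$ for all $a\in\Sigma$. Their classes span a subspace of $H^1(G_s,W)$ of dimension at most $5d^2n^2$.

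*Proof.* Choose a point $\eta_b$ of $\mathcal R_s$ at every $b\in k$, as follows.

- On an orbit not meeting $\Sigma$, take the shifts of one regular point.
- On the orbit of $a\in\Sigma$, put $\eta_{a+j}=(\eta^+)^{[j]}$ for $j\ge1$, and $\eta_{a+j}=(\eta^-)^{[j]}$ for $j\le0$.

All but finitely many $\eta_b$ are regular. For a representation $V$, put
$$\Lambda(V)=\{v\in\mathcal V:\eta_b(v)\in V[[x-b]]\text{ for all }b\}.$$
For all but finitely many $b$, a fixed basis of $\mathcal V$ maps to a basis of $V[[x-b]]$. Thus $\Lambda(V)$ is a $k[x]$-lattice with completions $V[[x-b]]$. In particular, $\Lambda$ is exact.

By construction, for $v\in\mathcal V$,
$$\eta_b(\sigma v)=\sigma(\eta_{b+1}v)\quad(b\notin\Sigma),\qquad \eta_a(\sigma v)=\gamma\cdot\sigma(\eta_{a+1}v)\quad(a\in\Sigma).\tag{4}$$
Here $\gamma$ acts through $\tau_s\gamma$. On $W$ it acts with a pole of order at most $2d$. With $\chi=\prod_{a\in\Sigma}(x-a)^{2d}$, we obtain $\sigma\Lambda(W)\subset\chi^{-1}\Lambda(W)$.

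A cocycle $c$ defines an extension $\widetilde W=W\oplus k\mathbf e$, with $g\mathbf e=\mathbf e+c(g)$. Choose $v\in\Lambda(\widetilde W)$ lifting $1\in k[x]$, and put $f=\sigma v-v\in\mathcal W$. The map
$$[c]\mapsto[f]\in\mathcal W/(\sigma-1)\mathcal W$$
is linear. It is injective, because a $\sigma$-invariant lift of $1$ is a $G_s$-invariant vector of $\widetilde W$.

Suppose that $c$ satisfies the hypothesis. Then $c_*(\tau_s\omega)$ has no pole, by Step 2. We have
$$\frac d{dz}\,c(\tau_s\gamma)=\gamma\cdot c_*(\tau_s\omega),$$
so $c(\tau_s\gamma)$ has a pole of order at most $2d$. By (4),
$$\eta_a(f)\in c(\tau_s\gamma)+\gamma W[[z]]+W[[z]]\qquad(a\in\Sigma),$$
and $\eta_b(f)$ has no pole for $b\notin\Sigma$. Hence $f\in\chi^{-1}\Lambda(W)$.

It remains to bound the image of this lattice in $\mathcal W/(\sigma-1)\mathcal W$. The module $\mathcal W$ is a subquotient of $M_n(k(x))$ with the action $Y\mapsto A^{-1}\sigma(Y)A$. The standard lattice at infinity induces a lattice $\Lambda_\infty\subset\mathcal W$ with $\sigma\Lambda_\infty\subset x^{2d}\Lambda_\infty$. For each $l$ we therefore have a map of finite-dimensional spaces
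$$\sigma-1:\ \Lambda(W)\cap x^l\Lambda_\infty\longrightarrow\chi^{-1}\Lambda(W)\cap x^{l+2d}\Lambda_\infty .$$
The two dimensions differ by at most $(2d^2+2d)\dim W$, and the kernel has dimension at most $\dim W$. So the cokernel has dimension at most $5d^2n^2$. The targets exhaust $\chi^{-1}\Lambda(W)$, which proves the lemma. ∎

### Step 4: proof of Theorem B

Choose $g\in G$ whose image generates $G_0/G_0^\circ$. Then $\tau_sg$ generates $G_s/G_s^\circ$ for every $s$. Let $X$ be the sum of the families $X_a$ and of $n^2$ lines $\mathbb Qv$, with $v\in\mathfrak g$, which together span $L_0$ over $k$. Let $\mathfrak h\subset\mathfrak g$ be the Lie $\mathbb Q$-algebra generated by $\mathbb Q[\operatorname{Ad}g]X$.

We have $\mathfrak h_s+\mathfrak u_s=L_s$. So
$$\mathfrak v_s=(\mathfrak h_s\cap\mathfrak u_s)+[\mathfrak u_s,\mathfrak u_s]$$
is an ideal of $L_s$. It is stable under $\tau_sg$, hence under $G_s$.

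For $W$ simple and $\phi\in\operatorname{Hom}_{G_s}(\mathfrak u_s/\mathfrak v_s,W)$, the differential of $c_\phi$ kills $\mathfrak h_s\cap\mathfrak u_s$. Requiring it to kill all of $\mathfrak h_s$ imposes at most $n^4$ linear conditions on $\phi$. By Lemmas 5.1 and 6.1, the multiplicity of $W$ in $\mathfrak u_s/\mathfrak v_s$ is therefore at most $n^4+5d^2n^2$. Thus
$$\dim L_s/(\mathfrak h_s+[\mathfrak u_s,\mathfrak u_s])=\dim\mathfrak u_s/\mathfrak v_s\le6n^6d^2.$$
By Lemma 5.1(3), $\mathfrak g$ is topologically generated by $\mathfrak h$ and $6n^6d^2$ further elements.

Let $p_i$ be the spectral projectors of $\operatorname{Ad}g$. By Lemma 3.1(3), the ring $\mathbb Q[\operatorname{Ad}g]$ has the same closure as $\sum_ip_i\mathbb Q[\operatorname{Ad}g]$. The latter is a sum of at most $n^2$ families of type $(1,n^2)$. Hence $\mathfrak g$ is topologically generated by at most
$$n^2(d+n^2)+6n^6d^2\le8n^6d^2$$
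families of type $(2,2d+n^2)$.

By Theorem 4.2(1), Proposition 3.3 applies with $p\le(nd)^{22n}$, $h=5mn$ and $r+1\le(nd)^5$. Then
$$6mrp(r+1)^h\le(nd)^{51mn}.$$
Lemma 2.1 completes the proof. ∎

## 7. The algorithms

We now prove Theorem C. Let $s$ be the bound of Theorem A or B. Let $\mathcal I\subset k(x)\{Y,1/\det Y\}$ be the ideal of relations of $Z$, and let $\mathcal I_t$ be its part of order at most $t$.

**Reduction to computing $\mathcal I_s$.** The differential ideal generated by the ideal of $G_s$ is a Hopf ideal. It is radical, because commutative Hopf algebras in characteristic zero are reduced (Cartier's theorem). Its zero set is $\tau_s^{-1}(G_s)=G$, so it is the full ideal of $G$.

Extend scalars to $\mathcal R$. By the torsor property, the differential substitution $Y\mapsto ZY$ carries $\mathcal I_t$ to the ideal of $G_t$, for every $t$. By faithful flatness, $\mathcal I_s$ therefore generates $\mathcal I$ as a differential ideal.

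The group $G_s$ is the stabilizer of $\mathcal I_s$ under right multiplication, and it can be computed from a Gröbner basis. So it suffices to compute $\mathcal I_s$. This must be done for a fundamental matrix of the special form $\tau_sZ$, not for an arbitrary fundamental matrix of the prolonged system.

**Case 1.** Choose a regular point $x_0\in\mathbb Q$. Take the solution $Z\in\mathrm{GL}_n(k_0[[x-x_0]])$ with $Z(x_0)=1$. It generates a parameterized Picard–Vessiot ring inside $k((x-x_0))$. By linear disjointness, $\mathcal I_s$ is generated by the prime ideal $I$ of polynomial relations of $\tau_sZ$ over $k_0(x)$.

Hrushovski's algorithm [H, F1] computes the ordinary Galois group of the prolonged system up to conjugacy. In particular, it computes $\dim I$.

Membership in $I$ is decidable. Let $\theta$ be a common denominator of $A$ with $\theta(x_0)\neq0$. Given a polynomial $f$ over $k_0[x,1/\theta]$, differentiate it repeatedly using the prolonged system. Stop when a derivative lies in the ideal generated by the preceding ones, which happens by Noetherianity. Then $f\in I$ if and only if all these polynomials vanish at $(x_0,1)$.

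Now enumerate elements of $I$ until they generate a prime ideal of dimension $\dim I$. This procedure terminates, and the resulting ideal is $I$.

**Case 2.** Here the derivation $\partial$ of $k(x)$ satisfies $\partial x=1$. Choose $t\in k$ with $\partial t=1$. In the coordinate $x-t$, the system has the form (S) with $m=1$ and the same $d$. So Theorem B applies. The prolonged matrix $\tau_sA$ has entries in $\overline{\mathbb Q}(x)$.

Embed $k(x)$ in the ring of germs of sequences by $f\mapsto(f(t+j))_j$, with $\partial$ acting termwise. Put
$$Z=\big(A(t+j-1)\cdots A(t)\big)_{j\ge0}.$$
A fundamental matrix of sequences generates a Picard–Vessiot ring [PS, Proposition 4.1]. Applying this to every prolongation shows that $Z$ generates a parameterized Picard–Vessiot ring.

Feng's algorithm [F2] computes a maximal $\sigma$-ideal $I'$ for the prolonged system over $\overline{\mathbb Q}(x)$. Substitute $x=t$ in $I'$, and compute an invertible matrix $B$ over $\overline{\mathbb Q(t)}$ that is a zero of the result.

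Since $I'$ is $\sigma$-stable, the sequence $(\tau_sZ)B$ is a zero of $I'$. The ideal $I'$ remains a maximal $\sigma$-ideal over $k(x)$, so it generates all relations of $(\tau_sZ)B$. A linear substitution gives $\mathcal I_s$.

**Differential dependence.** Given differential polynomials $f_1,\dots,f_l$, adjoin the equations $u_i=f_i(Y)$ to the generators of $\mathcal I$. Differential elimination of $Y$ [BLOP] then decides whether a nonzero relation holds among the $u_i$. ∎
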